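\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cMp}{\mathcal{M}_p}
\newcommand{\CoTan}{\mathrm{CoTan}}

\begin{document}

\title{Hamilton-Jacobi equations in the Wasserstein spaces:\\
a short proof of the Hynd-Kim theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Kim showed that the value function of a mechanical action on the $p$-Wasserstein space, $1<p<\infty$, is a continuous viscosity solution of a Hamilton-Jacobi equation on a time interval determined by the growth of the potential. We give a short, elementary proof of this theorem under the original hypotheses. The argument consists of cutting and extending paths, the inequalities of H\"older and Young, and one Taylor expansion. It also shows that the value function is locally Lipschitz up to the initial time.
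\end{abstract}

\section{Introduction}

Let $p\in(1,\infty)$ and $1/p+1/q=1$. For suitable functions $g$ and $V$ on $\R^d$, the least action
$$
u(x,t)=\inf\left\{g(\gamma(0))+\int_0^t\left(\frac1p|\dot\gamma(s)|^p-V(\gamma(s))\right)ds:\ \gamma(t)=x\right\}
$$
solves the Hamilton-Jacobi equation (HJE) $\partial_tu+\frac1q|\nabla u|^q+V=0$ in the viscosity sense \cite{Bardi}. This note concerns the corresponding statement when the moving point is replaced by a moving probability measure.

Write $\cMp$ for the set of Borel probability measures on $\R^d$ with finite $p$-th moment, with the distance
$$
W_p(\mu,\nu):=\min_{\pi\in\Gamma(\mu,\nu)}\left(\iint|y-x|^p\,d\pi(x,y)\right)^{1/p}.
$$
Here $\Gamma(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$, and the minimizing couplings form the set $\Gamma_0(\mu,\nu)$. A path $\sigma:[0,t]\to\cMp$ belongs to $AC_p([0,t],\cMp)$ if there is $f\in L^p(0,t)$ with $W_p(\sigma(s_1),\sigma(s_2))\le\int_{s_1}^{s_2}f$ whenever $0\le s_1\le s_2\le t$. The least such $f$ is the metric derivative $\|\dot\sigma\|$. Given $\cG,\cV\in C(\cMp)$, the {\it action} of such a path is the real number
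$$
\cA(\sigma):=\cG(\sigma(0))+\int_0^t\left(\frac1p\|\dot\sigma(s)\|^p-\cV(\sigma(s))\right)ds,
$$
and the {\it generalized value function} is
\begin{equation}\label{Value}
\cU(\mu,t):=\inf\left\{\cA(\sigma):\ \sigma\in AC_p([0,t],\cMp),\ \sigma(t)=\mu\right\}.
\end{equation}
Note that $\cU(\mu,0)=\cG(\mu)$.

Our hypotheses are exactly those of Hynd and Kim \cite{HK}: $\cG$ is Lipschitz with constant $L$, and for some $\alpha,\beta\in\R$ and $\varrho\in\cMp$,
\begin{equation}\label{Growth}
\cV(\mu)\le\alpha W_p(\mu,\varrho)^p+\beta,\quad\mu\in\cMp.
\end{equation}
In particular, $\cV$ need not be uniformly continuous, or bounded below on bounded sets. The following statement contains their main result, Theorem 1.1 of \cite{HK}.

\begin{thm}\label{Main}
Set $T:=(p\alpha)^{-1/p}$ if $\alpha>0$, and $T:=\infty$ otherwise. Then:\\
(i) $\cU$ is finite and locally Lipschitz, hence continuous, on $\cMp\times[0,T)$;\\
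(ii) $\cU(\mu,t)\to\cG(\mu)$ as $t\to0^+$, for every $\mu\in\cMp$;\\
(iii) on $\cMp\times(0,T)$, and in the sense of Definition \ref{Visc}, $\cU$ is a viscosity solution of
\begin{equation}\label{HJE}
\partial_t\cU+\frac1q\|\nabla_\mu\cU\|^q_{L^q(\mu)}+\cV(\mu)=0.
\end{equation}
\end{thm}

\noindent Part (i) of the theorem in \cite{HK} asserts continuity for $0<t<T$. Our time interval contains the one used there; see Remark \ref{Horizon}.

The problem goes back to Gangbo, Nguyen and Tudorascu \cite{GNT}. For $p=2$, they introduced the notion of solution, proved the subsolution property, and obtained the supersolution property when $d=1$. Hynd and Kim settled all $d$ and $p$, and treated infinite horizons in \cite{HK2}. Related theories, under other hypotheses, use slopes in metric spaces \cite{AF,GS,LW} or lift the equation from $\mathcal M_2$ to a Hilbert space \cite{GT}. Recently Morange \cite{M} adapted the arguments of \cite{GNT,HK} to a time dependent running cost on $\mathcal M_2$. We know of no proof of the theorem in the present generality other than that of \cite{HK}.

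That proof uses a Poincar\'e inequality for paths, and then has three substantial steps. We replace the Poincar\'e inequality with H\"older's inequality and shorten each of the steps.

\begin{itemize}
\item {\it Continuity.} In \cite{HK}, upper and lower semicontinuity are proved separately by rescaling sequences of paths in time and taking a double limit. Here no path is rescaled. We make time for a geodesic at the end of a path by discarding its beginning, which costs little because $\cG$ is Lipschitz. A single inequality then gives both (i) and (ii).

\item {\it Subsolution.} In \cite{HK}, only optimal displacements are tested, and one concludes with the theorem that their directions are dense in the tangent space \cite[Theorem 8.5.1]{AGS}. We test the one direction $-|\xi|^{q-2}\xi$, optimal or not. A Taylor expansion shows that the choice of coupling does not matter to first order.

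\item {\it Supersolution.} In \cite{HK}, the distance covered by an almost minimizing path in its last $h$ units of time is first improved from $O(h^{1/q})$ to $O(h)$, in order to control an error term. We absorb that term in Young's inequality, so the improvement is not needed.
\end{itemize}

Several ingredients have precedents. The general scheme is classical dynamic programming. Attaching a geodesic to a path, and ending the supersolution argument with the inequalities of H\"older and Young, are both found in \cite{HK}. The monotonicity of $t\mapsto u(x,t)+Ct$ for Lipschitz initial data is a familiar feature of autonomous problems, and Liu and Wiranata \cite{LW} make it the basis of their treatment of bounded solutions in length spaces. In $\R^d$, local Lipschitz continuity of value functions with irregular Lagrangians was proved by Dal Maso and Frankowska \cite{DF}. Finally, Lemma \ref{Coupling} is an $L^p$ form of the known fact that tangent subgradients on $\mathcal M_2$ may be tested with nonoptimal couplings. The idea of comparing two couplings through a smooth test function comes from that literature; see \cite{AG,GT,LBD}. None of these results is assumed below.

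Section \ref{Basic} contains the estimates on paths and the Lipschitz bound. In section \ref{HJ} we recall the definition of viscosity solution and prove Theorem \ref{Main}.

\section{Basic properties}\label{Basic}

Apart from the fact that $W_p$ is a metric whose defining minimum is attained, we need only one property of $\cMp$. Any $\nu,\mu\in\cMp$ are joined by a {\it geodesic}: a path $\gamma:[0,1]\to\cMp$ from $\nu$ to $\mu$ with $W_p(\gamma(\theta),\gamma(\theta'))=|\theta-\theta'|W_p(\nu,\mu)$. See sections 7.1 and 7.2 of \cite{AGS}. We use H\"older's and Young's inequalities in the forms
\begin{equation}\label{Holder}
W_p(\sigma(s),\sigma(t))\le(t-s)^{1/q}\left(\int_s^t\|\dot\sigma\|^p\right)^{1/p},\quad s\le t,
\end{equation}
and
\begin{equation}\label{Young}
bz-\frac{z^p}{p}\le\frac{b^q}{q},\quad b,z\ge0.
\end{equation}

A path in \eqref{Value} is called {\it admissible} for $\cU(\mu,t)$. It is {\it competitive} if it does at least as well as the constant path, that is, if $\cA(\sigma)\le\cG(\mu)-t\cV(\mu)$. Restricting the infimum in \eqref{Value} to competitive paths does not change it.

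Fix $\mu_0\in\cMp$ and $\tau\in(0,T)$. Since $\cV$ is continuous, there are $r,M>0$ such that $|\cV|\le M$ on the ball of radius $3r$ about $\mu_0$. Let $B$ be the ball of radius $r$ about $\mu_0$. Below, $C$ denotes constants that depend only on these choices and on the data.

\begin{lem}\label{Energy}
If $(\mu,t)\in B\times[0,\tau]$ and $\sigma$ is competitive for $\cU(\mu,t)$, then
$$
\int_0^t\|\dot\sigma\|^p\le C\qquad\text{and}\qquad\max_{0\le s\le t}\cV(\sigma(s))\le C.
$$
\end{lem}

\begin{proof}
Replacing $\alpha$ and $\beta$ by their positive parts preserves \eqref{Growth} and $T$, so assume $\alpha,\beta\ge0$. Put $k:=(\int_0^t\|\dot\sigma\|^p)^{1/p}$ and $R:=r+W_p(\mu_0,\varrho)$. By \eqref{Holder}, the path stays within distance $\tau^{1/q}k$ of $\mu$. Hence
\begin{equation}\label{Valong}
\cV(\sigma(s))\le\alpha(R+\tau^{1/q}k)^p+\beta,\quad 0\le s\le t.
\end{equation}
As $\sigma$ is competitive,
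\begin{align*}
\frac{k^p}{p}&\le\cG(\mu)-\cG(\sigma(0))+\int_0^t\big(\cV(\sigma(s))-\cV(\mu)\big)ds\\
&\le L\tau^{1/q}k+\tau\left(\alpha(R+\tau^{1/q}k)^p+\beta+M\right).
\end{align*}
The last expression, divided by $k^p$, tends to $\alpha\tau^p<1/p$ as $k\to\infty$. So $k\le C$, and \eqref{Valong} gives the second bound.
\end{proof}

The next two lemmas record the cost of removing the beginning of a path and of extending its end.

\begin{lem}\label{Cut}
For $\mu\in B$ and $0\le s\le t\le\tau$,
$$
\cU(\mu,s)\le\cU(\mu,t)+C(t-s).
$$
\end{lem}

\begin{proof}
Let $\sigma$ be competitive for $\cU(\mu,t)$ and set $h:=t-s$. The path $\tilde\sigma:=\sigma(h+\cdot)$ on $[0,s]$ is admissible for $\cU(\mu,s)$. Since $\cG(\sigma(h))-\cG(\sigma(0))\le L\int_0^h\|\dot\sigma\|$, inequality \eqref{Young} and Lemma \ref{Energy} give
$$
\cA(\tilde\sigma)-\cA(\sigma)\le\int_0^h\left(L\|\dot\sigma\|-\frac1p\|\dot\sigma\|^p+\cV(\sigma)\right)\le\left(\frac{L^q}{q}+C\right)h.
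$$
Now take the infimum over $\sigma$.
\end{proof}

\begin{lem}\label{Extend}
Let $\gamma$ be a geodesic from $\nu$ to $\mu$ in $\cMp$. For $s\ge0$ and $h>0$,
$$
\cU(\mu,s+h)\le\cU(\nu,s)+\frac{W_p(\nu,\mu)^p}{ph^{p-1}}-h\int_0^1\cV(\gamma(\theta))\,d\theta.
$$
\end{lem}

\begin{proof}
Continue any path admissible for $\cU(\nu,s)$ by traversing $\gamma$ in time $h$, at speed $W_p(\nu,\mu)/h$. The result is admissible for $\cU(\mu,s+h)$, and the action has changed by the last two terms above.
\end{proof}

\begin{prop}\label{Lip}
$\cU$ is finite and locally Lipschitz on $\cMp\times[0,T)$.
\end{prop}

\begin{proof}
Given $(\mu_0,t_0)\in\cMp\times[0,T)$, choose $\tau\in(t_0,T)$. Lemma \ref{Cut} with $s=0$ and the constant path show that $\cG(\mu)-Ct\le\cU(\mu,t)\le\cG(\mu)+Mt$ on $B\times[0,\tau]$, so $\cU$ is finite there.

Let $(\mu,t)$ and $(\nu,s)$ be distinct points of $B\times[0,\tau]$, and put $\delta:=W_p(\mu,\nu)+|t-s|$. If both lie in a small enough neighborhood of $(\mu_0,t_0)$, then $t\le s+\delta\le\tau$. A geodesic from $\nu$ to $\mu$ stays within $3r$ of $\mu_0$, where $|\cV|\le M$. Apply Lemma \ref{Cut}, and then Lemma \ref{Extend} with $h=\delta$:
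$$
\cU(\mu,t)\le\cU(\mu,s+\delta)+2C\delta\le\cU(\nu,s)+\left(\frac1p+M+2C\right)\delta.
$$
Exchanging the two points completes the proof.
\end{proof}

\section{Hamilton-Jacobi equations}\label{HJ}

The {\it cotangent space} $\CoTan_{\mu}\cMp$ is the closure of $\{\nabla\psi:\psi\in C_c^\infty(\R^d)\}$ in $L^q(\mu;\R^d)$. The notion of solution below is that of \cite[Definition 5.1]{HK}, which follows \cite{GNT}.

\begin{defn}\label{Visc}
A function $\cU\in C(\cMp\times(0,T))$ is a {\it viscosity solution} of \eqref{HJE} if the following two implications hold for all $(\mu_0,t_0)\in\cMp\times(0,T)$, $a\in\R$ and $\xi\in\CoTan_{\mu_0}\cMp$. In both, $o(\cdot)$ refers to the limit $(\mu,t)\to(\mu_0,t_0)$.

\smallskip\noindent $(i)$ ({\it Subsolution}) If
\begin{align}\label{Above}
\cU(\mu,t)\le\cU(\mu_0,t_0)&+\inf_{\pi\in\Gamma_0(\mu_0,\mu)}\iint\xi(x)\cdot(y-x)\,d\pi+a(t-t_0)\\
&+o(|t-t_0|)+o(W_p(\mu,\mu_0)),\nonumber
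\end{align}
then $a+\frac1q\|\xi\|^q_{L^q(\mu_0)}+\cV(\mu_0)\le0$.

\smallskip\noindent $(ii)$ ({\it Supersolution}) If
\begin{align}\label{Below}
\cU(\mu,t)\ge\cU(\mu_0,t_0)&+\sup_{\pi\in\Gamma_0(\mu_0,\mu)}\iint\xi(x)\cdot(y-x)\,d\pi+a(t-t_0)\\
&+o(|t-t_0|)+o(W_p(\mu,\mu_0)),\nonumber
\end{align}
then $a+\frac1q\|\xi\|^q_{L^q(\mu_0)}+\cV(\mu_0)\ge0$.
\end{defn}

Although the definition involves only optimal couplings, its linear term can be computed along any displacement.

\begin{lem}\label{Coupling}
Let $\xi\in\CoTan_{\mu_0}\cMp$ and $v\in L^p(\mu_0;\R^d)$. For $h>0$, set $\mu_h:=(\id+hv)_\#\mu_0$ and choose $\pi_h\in\Gamma_0(\mu_0,\mu_h)$. Then $W_p(\mu_0,\mu_h)\le h\|v\|_{L^p(\mu_0)}$ and
$$
\lim_{h\to0^+}\frac1h\iint\xi(x)\cdot(y-x)\,d\pi_h=\int\xi\cdot v\,d\mu_0.
$$
\end{lem}

\begin{proof}
Write $c:=\|v\|_{L^p(\mu_0)}$. The coupling $\tilde\pi_h:=(\id,\id+hv)_\#\mu_0$ of $\mu_0$ and $\mu_h$ has $\|y-x\|_{L^p(\tilde\pi_h)}=ch$. By optimality, $W_p(\mu_0,\mu_h)=\|y-x\|_{L^p(\pi_h)}\le ch$.

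Let $\psi\in C_c^\infty(\R^d)$ and $\kappa:=\min\{p,2\}>1$. As $\nabla\psi$ is bounded and Lipschitz,
$$
|\psi(y)-\psi(x)-\nabla\psi(x)\cdot(y-x)|\le C_\psi|y-x|^\kappa,\quad x,y\in\R^d.
$$
Integrate this against either $\pi=\pi_h$ or $\pi=\tilde\pi_h$. Using H\"older's inequality and $\kappa\le p$, we find
$$
\left|\iint\xi(x)\cdot(y-x)\,d\pi-\int\psi\,d(\mu_h-\mu_0)\right|\le ch\|\xi-\nabla\psi\|_{L^q(\mu_0)}+C_\psi(ch)^\kappa.
$$
The second integral is the same for both couplings, and for $\tilde\pi_h$ the first equals $h\int\xi\cdot v\,d\mu_0$. Therefore
$$
\limsup_{h\to0^+}\left|\frac1h\iint\xi(x)\cdot(y-x)\,d\pi_h-\int\xi\cdot v\,d\mu_0\right|\le2c\|\xi-\nabla\psi\|_{L^q(\mu_0)}.
$$
The right side can be made arbitrarily small because $\xi\in\CoTan_{\mu_0}\cMp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
1. Assertion (i) is Proposition \ref{Lip}. It implies (ii), since $\cU(\mu,0)=\cG(\mu)$. For (iii), fix $(\mu_0,t_0)$, $a$ and $\xi$ as in Definition \ref{Visc}, and write $m:=\|\xi\|_{L^q(\mu_0)}$.

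\smallskip
2. Suppose \eqref{Above} holds. Take $v:=-|\xi|^{q-2}\xi$, with $v=0$ where $\xi=0$, so that
$$
\int|v|^p\,d\mu_0=m^q=-\int\xi\cdot v\,d\mu_0.
$$
With $\mu_h:=(\id+hv)_\#\mu_0$, Lemma \ref{Coupling} and \eqref{Above} give
$$
\cU(\mu_h,t_0-h)\le\cU(\mu_0,t_0)-hm^q-ha+o(h).
$$
Also $W_p(\mu_h,\mu_0)^p\le h^pm^q$, so geodesics from $\mu_h$ to $\mu_0$ shrink to $\mu_0$ as $h\to0^+$. By Lemma \ref{Extend} and the continuity of $\cV$,
$$
\cU(\mu_0,t_0)\le\cU(\mu_h,t_0-h)+h\frac{m^q}{p}-h\cV(\mu_0)+o(h).
$$
Adding the two inequalities, dividing by $h$ and letting $h\to0^+$ yields $a+\frac1qm^q+\cV(\mu_0)\le0$.

\smallskip
3. Suppose \eqref{Below} holds, and let $\epsilon>0$. For $h\in(0,t_0)$, choose a competitive path $\sigma$ for $\cU(\mu_0,t_0)$, depending on $h$, with $\cA(\sigma)\le\cU(\mu_0,t_0)+\epsilon h$. Put
$$
\nu:=\sigma(t_0-h),\qquad z:=W_p(\nu,\mu_0)/h.
$$
By \eqref{Holder} and Lemma \ref{Energy} with $\tau=t_0$, the path lies within $Ch^{1/q}$ of $\mu_0$ during $[t_0-h,t_0]$, where $C$ does not depend on $h$. So for small $h$ we have $\cV(\sigma(s))\le\cV(\mu_0)+\epsilon$ on this interval, and the error terms in \eqref{Below} at $(\nu,t_0-h)$ total at most $\epsilon(h+hz)$ in absolute value. Fix such an $h$.

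By H\"older's inequality, $\iint\xi(x)\cdot(y-x)\,d\pi\ge-mhz$ for $\pi\in\Gamma_0(\mu_0,\nu)$. Thus \eqref{Below} gives
$$
\cU(\nu,t_0-h)\ge\cU(\mu_0,t_0)-h\big((m+\epsilon)z+a+\epsilon\big).
$$
On the other hand, the restriction of $\sigma$ to $[0,t_0-h]$ is admissible for $\cU(\nu,t_0-h)$, and $\int_{t_0-h}^{t_0}\|\dot\sigma\|^p\ge hz^p$ by \eqref{Holder}. Hence
$$
\cU(\mu_0,t_0)+\epsilon h\ge\cA(\sigma)\ge\cU(\nu,t_0-h)+h\left(\frac{z^p}{p}-\cV(\mu_0)-\epsilon\right).
$$
Add the last two displays, divide by $h$ and apply \eqref{Young}, which holds however large $z$ may be:
$$
a+\cV(\mu_0)+3\epsilon\ge\frac{z^p}{p}-(m+\epsilon)z\ge-\frac{(m+\epsilon)^q}{q}.
$$
Letting $\epsilon\to0^+$ gives $a+\frac1qm^q+\cV(\mu_0)\ge0$.
\end{proof}

\begin{rem}\label{Horizon}
The proof in \cite{HK} covers horizons $T'$ with $p(2C_pT')^p\alpha<1$, where $C_p$ is a constant for which
$$
\int_0^tW_p(\sigma(s),\sigma(t))^p\,ds\le(C_pt)^p\int_0^t\|\dot\sigma\|^p,\quad\sigma\in AC_p([0,t],\cMp).
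$$
Testing this on a nonconstant geodesic gives $C_p^p\ge1/(p+1)\ge2^{-p}$. Every such $T'$ therefore satisfies $p\alpha(T')^p<1$, so no part of the original time range is lost. We do not claim that our $T$ is optimal. For $p=2$, $\cG=0$ and $\cV(\mu)=\frac12\int|x|^2d\mu$, we may take $T=1$, whereas the explicit value function computed in \cite[section 3]{HK} blows up at $t=\pi/2$.
\end{rem}

\end{document}
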